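\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cO}{\mathscr{O}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\title[Singular divisors and abelian subvarieties]{Singular divisors and abelian subvarieties of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Liu proved that a badly singular divisor of small degree on an abelian variety forces the existence of a large abelian subvariety of bounded degree. We give a short proof, with an explicit bound. After the usual vanishing theorems, it needs only linear algebra and elementary intersection theory. It also reproves Pareschi's theorem on simple abelian varieties.
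\end{abstract}
\maketitle

\section{Introduction}

Let $(A,L)$ be a polarized abelian variety. Write $g=\dim A$, and let $d=h^0(L)=(L^g)/g!$ be the degree. When $d$ is small compared with $g$, one expects every effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}L$ to have mild singularities. The following results are known.
\begin{itemize}
\item For $d=1$, Koll\'ar \cite{Kol} and Ein--Lazarsfeld \cite{EL} showed that $(A,D)$ is log canonical. An irreducible theta divisor has rational singularities \cite{EL}, and Hacon \cite{H} showed that $(A,D)$ is Kawamata log terminal (klt) when $\lfloor D\rfloor=0$.
\item Debarre and Hacon \cite{DH} obtained the same conclusions when $A$ is simple and $g>(d+1)^2/4$. They conjectured that $g>d$ is enough.
\item Pareschi \cite{P} proved their conjecture for simple $A$.
\end{itemize}

Simplicity excludes countably many subvarieties of the moduli space. The main theorem of Jiang and Liu \cite[Theorem 1.1]{JL} shows that only abelian subvarieties of bounded degree matter. We prove it in the following form.

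\begin{theo}\label{main}
Let $D\sim_{\mathbb Q}L$ be an effective $\mathbb Q$-divisor, and put $M=g^{3g^2}$.
\begin{itemize}
\item[(A)] Suppose that $g\geq d$ and that $(A,D)$ is not log canonical. Then $A$ has an abelian subvariety $K\neq A$ with $\dim K\geq g-d+1$ and $h^0(L|_K)\leq M$.
\item[(B)] Suppose that $g>d$. Suppose also that either $\lfloor D\rfloor=0$ and $(A,D)$ is not klt, or $D\in|L|$ is a prime divisor which does not have rational singularities. Then $A$ has an abelian subvariety $K\neq A$ with $\dim K\geq g-d$ and $h^0(L|_K)\leq M$.
\end{itemize}
\end{theo}

The condition $K\neq A$ is left implicit in \cite{JL}. Their assumption in (A) that $D$ is a boundary is not needed. We do not discuss their further results in degrees $3$ and $4$.

Our starting point is that of \cite{DH,P,JL}. The singularities of $D$ define a closed subset $Z\subset A$. By vanishing theorems, the space $F_a$ of sections of $L$ vanishing on $Z+a$ has constant dimension $h>0$ for $a$ outside a finite union $S$ of translates of proper abelian subvarieties. For a suitable section $s$, the locus
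$$V=\{a\in A\mid s\in F_a\}$$
has codimension at most $d-h$. Debarre and Hacon \cite[Lemma 5(e)]{DH} force $F_a$ to jump by intersecting $h+1$ such loci, which gives their quadratic bound. We use one of them, together with a locus of the dual kind. For a suitable hyperplane $H\subset H^0(L)$ not containing $s$, the condition $F_a\subset H$ defines a locus $W$ of codimension at most $h$. Then $V$ and $W$ cannot meet outside $S$, although their codimensions add up to at most $d$. The abelian subvariety $K$ is generated by a component of $V\cap(W+t)$ for a suitable $t\in A$.

Since $h$ cancels in this count, we need to know nothing about the dimension or the geometry of $Z$. This is where the proof becomes simpler. In \cite{JL}, the dimension of $Z$ is bounded below using results of Pareschi and Pareschi--Popa that rest on Le Potier vanishing and the Evans--Griffith syzygy theorem. The degree of $K$ is then bounded using log canonical centers, subadjunction, weak positivity, Fujita approximation, the Severi inequality and Debarre's bound on degrees of curves. None of these is used here. Pareschi's result on singularities is a consequence of Theorem \ref{main}, because $0<\dim K<g$.

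Two further ideas are borrowed. The conditions $s\in F$ and $F\subset H$ define the disjoint Schubert varieties behind Tango's theorem on morphisms from projective spaces to Grassmannians (see \cite{T,NO,MOS}). Lemma \ref{disjoint} is a variant of the tangent space proof that subvarieties of complementary dimensions of a simple abelian variety meet, a result due to Barth, Prasad and Debarre (see \cite{D,DM}).

We work over $\mathbb C$. The theorem follows over any algebraically closed field of characteristic $0$ by the Lefschetz principle, since an extension of algebraically closed fields creates no new abelian subvarieties. Closed subsets carry their reduced structure, and $t_a$ denotes the translation $x\mapsto x+a$.

\section{Multiplier ideals and adjoint ideals}\label{ideals}

We collect some standard facts. Let $D$ be an effective $\mathbb Q$-divisor on $A$, and let $\mu\colon X\to A$ be a log resolution of $(A,D)$.

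\subsection{The two ideals}
The multiplier ideal
$$\cJ(D)=\mu_*\cO_X(K_{X/A}-\lfloor\mu^*D\rfloor)$$
is trivial exactly when $(A,D)$ is klt. If $D\in|L|$ is prime, with smooth strict transform $D'$, its adjoint ideal is
$$\adj(D)=\mu_*\cO_X(K_{X/A}-\mu^*D+D').$$
By \cite[Proposition 9.3.48]{Laz}, it is trivial exactly when $D$ is normal with rational singularities, and there is an exact sequence
\begin{equation}\label{adjoint}
0\to\cO_A\to L\otimes\adj(D)\to\mu_*\omega_{D'}\to0.
\end{equation}

Both ideals have the form $\mu_*\cO_X(\Gamma)$, where the positive part of $\Gamma$ is exceptional. If $(A,D)$ is log canonical, all coefficients of $\Gamma$ are at least $-1$. The ideal then consists of the functions vanishing on the image of the negative part of $\Gamma$, so it is radical. For $\adj(D)$, and for $\cJ(D)$ when $\lfloor D\rfloor=0$, all of $\Gamma$ is exceptional, so the zero locus has codimension at least $2$.

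\subsection{Cyclic covers}\label{covers}
Suppose that $D\sim_{\mathbb Q}L$ and $\lfloor D\rfloor=0$. Let $m$ be the least positive integer with $mD\in|mL|$, so that $m\geq2$. The cyclic cover of $X$ of degree $m$ defined by $\mu^*(mD)$ is irreducible, by minimality of $m$. Let $X'$ be a resolution of this cover, and let $f\colon X'\to A$ be the induced generically finite morphism. The formulas of Esnault and Viehweg \cite[\S3]{EV} give
$$f_*\omega_{X'}\simeq\bigoplus_{i=0}^{m-1}L^{\otimes i}\otimes\cJ(iD).$$
In particular $L\otimes\cJ(D)$ is a direct summand of $f_*\omega_{X'}$, as noted in \cite{DH}.

\section{Sums and intersections of subvarieties}

For an irreducible closed subset $Y\subset A$, put $\deg Y=(L^{\dim Y}\cdot Y)$. Let $\langle Y\rangle$ be the smallest abelian subvariety a translate of which contains $Y$.

We say that a closed subset of $A$ is \emph{cut out in degree $\leq e$} if it is the set-theoretic intersection of a family of effective divisors, each numerically equivalent to $mL$ for some $1\leq m\leq e$. This property is preserved by translations and intersections.

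\begin{lemm}\label{bezout}
Let $\Sigma$ be cut out in degree $\leq e$, and let $Y$ be an irreducible component of $\Sigma$ of codimension $c$ in $A$. Then $\deg Y\leq e^c\,g!\,d$.
\end{lemm}

\begin{proof}
Let $Y'\supsetneq Y$ be irreducible and closed. Then $Y'\not\subset\Sigma$, so some divisor $E$ of the family does not contain $Y'$. A component of $Y'\cap E$ containing $Y$ has dimension $\dim Y'-1$ and degree at most $e\deg Y'$. Starting from $A$, which has degree $g!\,d$, we reach $Y$ in $c$ such steps.
\end{proof}

\begin{lemm}\label{generate}
Let $Y\subset A$ be irreducible and closed, and let $K=\langle Y\rangle$.
\begin{itemize}
\item[(1)] A holomorphic $1$-form on $A$ which restricts to zero on the smooth locus of $Y$ restricts to zero on $K$.
\item[(2)] If $K\neq A$, then $h^0(L|_K)\leq(g^g\deg Y)^g$.
\end{itemize}
\end{lemm}

\begin{proof}
We may assume that $0\in Y$. The chain of irreducible closed sets $\{0\}\subset Y\subset Y+Y\subset\cdots$ becomes stationary after at most $g$ steps. Its limit $B$ satisfies $B+B=B$. For $x\in B$ we get $x+B=B$ by dimension, so $-x\in B$. Thus $B=K$, and the sum map
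$$\sigma=p_1+\cdots+p_g\colon Y^g\to K$$
is surjective, where the $p_i$ are the projections. For a holomorphic $1$-form $\alpha$ on $A$ we have $\sigma^*\alpha=\sum p_i^*\alpha$. This gives (1), by generic smoothness.

For (2), put $n=\dim Y$ and $k=\dim K$, and let $N=\sum p_i^*L$, an ample class on $Y^g$. The Hermitian form of $L$ satisfies
$$g\sum_i|x_i|^2-\Big|\sum_ix_i\Big|^2=\sum_{i<j}|x_i-x_j|^2.$$
Hence $gN-\sigma^*L\equiv\sum_{i<j}(p_i-p_j)^*L$ is nef. The degree of $N$ on a general fiber of $\sigma$ is a positive integer, so
\begin{align*}
\deg K&\leq\big((\sigma^*L)^k\cdot N^{gn-k}\big)\leq g^k(N^{gn})\\
&=g^k\frac{(gn)!}{(n!)^g}(\deg Y)^g\leq g^{k+gn}(\deg Y)^g.
\end{align*}
Finally $h^0(L|_K)=\deg K/k!$, and $k+gn<g^2$ since $n\leq k\leq g-1$.
\end{proof}

\begin{lemm}\label{disjoint}
Let $V_0$ and $W_0$ be irreducible components of closed subsets $V$ and $W$ of $A$. If $V_0\cap W_0=\emptyset$, there are a point $t\in A$ and an irreducible component $Y$ of $V\cap(W+t)$ such that
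$$\dim Y\geq\dim V_0+\dim W_0-g+1\quad\text{and}\quad\langle Y\rangle\neq A.$$
\end{lemm}

\begin{proof}
The irreducible closed set $R=V_0-W_0$ does not contain $0$, so $\dim R\leq g-1$. Choose a general point $(v,w)\in V_0\times W_0$. Then $v$ lies on no other component of $V$, $w$ lies on no other component of $W$, and $t=v-w$ is a smooth point of $R$.

Let $Y$ be a component of $V\cap(W+t)$ through $v$. By the choice of $v$ and $w$, it is also a component of $V_0\cap(W_0+t)$. This set is isomorphic to the fiber over $t$ of the difference map $V_0\times W_0\to R$, which gives the bound on $\dim Y$.

Identify all tangent spaces of $A$ with $T_0A$. For $y\in Y$ we have $y-t\in W_0$, so $Y-y+t\subset R$, and therefore $T_yY\subset T_tR$. Since $T_tR\neq T_0A$, some nonzero invariant $1$-form vanishes on $T_tR$, hence on every $T_yY$. By Lemma \ref{generate}(1), $\langle Y\rangle\neq A$.
\end{proof}

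\section{Generic vanishing}

For a coherent sheaf $\cF$ on $A$, put
$$V^i(\cF)=\{P\in\Pic^0(A)\mid H^i(\cF\otimes P)\neq0\}.$$
The sheaf $\cF$ is \emph{M-regular} if, for each $i>0$, this locus is empty or has codimension greater than $i$. A nonzero M-regular sheaf has $\chi(\cF)>0$. Indeed, it is continuously globally generated \cite[Proposition 2.13]{PP}, so a general twist has a nonzero section and no higher cohomology.

We use two general facts about canonical bundles. The first is the generic vanishing and linearity theorem of Green and Lazarsfeld (\cite{GL}, \cite[Remark 1.6]{EL}). The second is the Chen--Jiang decomposition (\cite[Theorem 1.1]{CJ}, \cite[Theorem A]{PPS}).

\begin{theo}\label{gv}
Let $f\colon X\to A$ be a morphism from a smooth projective variety which is generically finite onto its image.
\begin{itemize}
\item[(1)] For $i>0$, the locus $V^i(f_*\omega_X)$ is a finite union of translates of proper abelian subvarieties.
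\item[(2)] The sheaf $f_*\omega_X$ is a finite direct sum of sheaves $p^*\cF\otimes P$, where $p\colon A\to B$ is a quotient with connected kernel, $\cF$ is M-regular on $B$, and $P\in\Pic^0(A)$.
\end{itemize}
\end{theo}

The next proposition is known (compare \cite{DH} and \cite[Proposition 5.1]{JL}, where a decomposition as in (2) is also used). We include a proof.

\begin{prop}\label{constant}
In either case of Theorem \ref{main}, there are a nonempty closed subset $Z\subset A$, an integer $h>0$, and a finite union $S$ of translates of proper abelian subvarieties of $A$ such that
\begin{equation}\label{rank}
h^0(L\otimes\cI_{Z+a})=h\quad\text{for all }a\in A\setminus S.
\end{equation}
If $(A,D)$ is not log canonical, one can take $S=\emptyset$.
\end{prop}

\begin{proof}
We have $h^0(L\otimes\cI_{Z+a})=h^0(L\otimes\cI_Z\otimes\varphi_L(a))$, where $\varphi_L(a)=t_a^*L\otimes L^{-1}$. Since $\varphi_L\colon A\to\Pic^0(A)$ is an isogeny, it is enough to prove the corresponding statement for the function $P\mapsto h^0(L\otimes\cI_Z\otimes P)$ on $\Pic^0(A)$.

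Suppose that $(A,D)$ is not log canonical, and let $c<1$ be its log canonical threshold. By Section \ref{ideals}, $\cJ(cD)=\cI_Z$ with $Z$ reduced and nonempty. Since $L-cD$ is ample, Nadel vanishing \cite[Theorem 9.4.8]{Laz} gives $V^i(L\otimes\cI_Z)=\emptyset$ for $i>0$. Hence $h^0(L\otimes\cI_Z\otimes P)=\chi(L\otimes\cI_Z)>0$ for every $P$.

Suppose now that $(A,D)$ is log canonical. According to which alternative of (B) holds, put
$$\cI_Z=\cJ(D),\quad\cG=L\otimes\cI_Z\qquad\text{or}\qquad\cI_Z=\adj(D),\quad\cG=\mu_*\omega_{D'}.$$
By Section \ref{ideals}, $Z$ is reduced, nonempty and of codimension at least $2$, and $\cG$ is a direct summand of a sheaf $f_*\omega_X$ as in Theorem \ref{gv}. In both cases $\det\cG=L$, and $h^0(L\otimes\cI_Z\otimes P)=h^0(\cG\otimes P)$ for $P\neq\cO_A$; in the second case this follows from \eqref{adjoint}. By Theorem \ref{gv}(1), both dimensions equal $\chi(\cG)$ outside a finite union of translates of proper abelian subvarieties.

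It remains to show that $\chi(\cG)>0$. The sheaf $\cG$ is indecomposable, being torsion-free of rank one on $A$ or on $D$. By the Krull--Schmidt theorem \cite{At}, it is a direct summand of one of the sheaves $p^*\cF\otimes P$ of Theorem \ref{gv}(2). That sheaf is invariant under translation by $\ker p$, and it has finitely many indecomposable summands up to isomorphism. So the line bundles $\det(t_b^*\cG)=t_b^*L$, for $b\in\ker p$, fall into finitely many isomorphism classes. As $L$ is ample, $\ker p$ is finite, so $p$ is an isomorphism. Thus $\cG$ is M-regular, and $\chi(\cG)>0$.
\end{proof}

\section{Polarized abelian varieties with $g\geq d$}

In this section we prove Theorem \ref{main}. Both parts follow from the next proposition.

\begin{prop}\label{loci}
Let $Z\neq\emptyset$ and $S\neq A$ be closed subsets of $A$ satisfying \eqref{rank} with $h>0$. Then there are closed subsets $V,W\subset A$, cut out in degree $\leq d$, and irreducible components $V_0\subset V$ and $W_0\subset W$ such that
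$$V\cap W\subset S\quad\text{and}\quad\codim V_0+\codim W_0\leq d.$$
\end{prop}

\begin{proof}
Put $F_a=H^0(L\otimes\cI_{Z+a})\subset H^0(L)$ and $r=d-h$. Choose $v\notin S$ and a nonzero section $s_1\in F_v$. The sets $Z+a$ with $a\notin S$ cover a dense subset of $A$, so there is $w\notin S$ with $s_1\notin F_w$. In particular $1\leq r\leq d-1$. Complete $s_1$ to a basis $s_1,\dots,s_d$ of $H^0(L)$ such that the span $H$ of $s_2,\dots,s_d$ contains $F_w$.

Consider the matrix
$$\Phi(a)=\big(s_j(z+a)\big)_{z\in Z,\ 1\leq j\leq d},$$
which has one row for each point of $Z$. As functions of $a$, the entries in row $z$ are sections of $t_z^*L\equiv L$. Since $Z$ is reduced, the kernel of $\Phi(a)$ is $F_a$. Thus $\Phi(a)$ has rank $r$ for all $a\notin S$. Define
\begin{align*}
V&=\{a\in A\mid\text{the first column of $\Phi(a)$ is zero}\},\\
W&=\{a\in A\mid\text{the last $d-1$ columns of $\Phi(a)$ have rank $<r$}\}.
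\end{align*}
On $V\cap W$ the whole matrix has rank less than $r$, so $V\cap W\subset S$. The set $V$ is defined by entries of $\Phi$. The set $W$ is defined by $r\times r$ minors, which are sections of line bundles numerically equivalent to $rL$. Discarding the minors that vanish identically, we see that both sets are cut out in degree $\leq d$.

Given a point of $A\setminus S$, choose $r$ rows which are independent at that point. They remain independent on a Zariski neighborhood in $A\setminus S$, so there they span all the rows. On this neighborhood, $V$ and $W$ are unchanged if we replace $\Phi$ by the resulting $r\times d$ matrix.

We have $v\in V$, and near $v$ the set $V$ is therefore defined by $r$ equations. Since $F_w\subset H$, the last $d-1$ columns of $\Phi(w)$ have rank $d-1-h=r-1$. Hence $w\in W$, and some $r-1$ of these columns are independent near $w$. There $W$ is the locus where each of the remaining $d-r$ of them lies in their span, which is the vanishing of one $r\times r$ determinant for each. By Krull's theorem, components $V_0\ni v$ of $V$ and $W_0\ni w$ of $W$ satisfy $\codim V_0\leq r$ and $\codim W_0\leq d-r$.
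\end{proof}

Take $Z$ and $S$ from Proposition \ref{constant}, and then $V,W,V_0,W_0$ from Proposition \ref{loci}. It is enough to find $t\in A$ and an irreducible component $Y$ of $V\cap(W+t)$ such that $\langle Y\rangle\neq A$, with $\dim Y\geq g-d+1$ in case (A) and $\dim Y\geq g-d$ in case (B).

Indeed, such a $Y$ has codimension at most $d$. Since $d\leq g$ and $g!\leq g^{g-1}$, Lemma \ref{bezout} gives
$$\deg Y\leq d^{d+1}g!\leq g^{2g}.$$
Then $K=\langle Y\rangle$ has dimension at least $\dim Y$, and Lemma \ref{generate}(2) gives $h^0(L|_K)\leq g^{3g^2}=M$.

\subsection{The proof of (A)}
Here $S=\emptyset$, so $V_0$ and $W_0$ are disjoint. Since $\dim V_0+\dim W_0\geq2g-d$, Lemma \ref{disjoint} provides $t$ and $Y$ with $\dim Y\geq g-d+1$ and $\langle Y\rangle\neq A$. \qed

\subsection{The proof of (B)}
If $V_0$ and $W_0$ are disjoint, Lemma \ref{disjoint} applies as in (A). If they meet, then $\dim(V_0\cap W_0)\geq g-d$, because $A$ is smooth. Take $t=0$, and let $Y$ be a component of $V\cap W$ of dimension at least $g-d$. Being an irreducible subset of $S$, it lies in a translate of a proper abelian subvariety. Hence $\langle Y\rangle\neq A$. \qed

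\end{document}
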